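\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\newcommand{\R}{\mathbb R}
\newcommand{\CG}{C_{\mathrm{GN}}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks[2]

\title[Local rigidity for sharp Gagliardo--Nirenberg inequalities]
{The exact range of local rigidity for the sharp Gagliardo--Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
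\begin{abstract}
Consider the Gagliardo--Nirenberg inequality that bounds $\|u\|_r$ by
$\|\nabla u\|_p$ and $\|u\|_q$, where $1<p\le2$ and $0<q<r\le p^*$.
In each dimension $n\ge3$ we find all $(p,q,r)$ for which the Euclidean
constant on an open set $V$, together with nonnegative total scalar
curvature, forces $V$ to be flat. The case $(2,1,2)$ is the theorem of Cheng
and Lu on the Nash inequality. The result also settles Cheng's question on
the sharp range of this rigidity in the Del Pino--Dolbeault family.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{The main results}

Throughout the paper,
\begin{equation}\label{eq:exponents}
 n\ge2,\qquad 1<p\le2,\qquad 0<q<r\le p^*,\qquad r<\infty,
\end{equation}
where $1/p^*=1/p-1/n$. We put $p'=p/(p-1)$ and define $\theta\in(0,1]$ by
$1/r=\theta/p^*+(1-\theta)/q$. The Gagliardo--Nirenberg inequality reads
\[
 \|u\|_r\le C\|\nabla u\|_p^{\theta}\|u\|_q^{1-\theta}.
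\]
It is the Nash inequality when $(p,q,r)=(2,1,2)$. When $r=p^*$ it is the
Sobolev inequality, and $q$ plays no role.

\begin{definition}
Let $V\Subset M$ be a nonempty open subset of a smooth Riemannian manifold
$(M^n,g)$ without boundary. We set
\[
 Q^g(u)=\frac{\|\nabla u\|_p^p\,\|u\|_q^{p(1-\theta)/\theta}}
             {\|u\|_r^{p/\theta}},\qquad
 \CG(V,g)=\inf Q^g(u),
\]
the infimum being over nonzero Lipschitz functions with compact support in
$V$, or equivalently over $W^{1,p}_0(V)\setminus\{0\}$. On $\R^n$ the
quotient is written $Q$ and its infimum is written $C_0$.
\end{definition}

Let $S$ be the scalar curvature of $g$. We say that \emph{rigidity holds}
for $(n,p,q,r)$ if, for all such $M$ and $V$,
\begin{equation}\label{eq:rigidity}
 \CG(V,g)\ge C_0\ \text{ and }\ \int_VS\,d\mu_g\ge0
 \quad\Longrightarrow\quad \Rm_g=0\ \text{ on }V.
\end{equation}

For the Nash inequality, Druet, Hebey, and Vaugon \cite{DHV} obtained
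flatness when $\Ric\ge0$, and Cheng and Lu \cite{CL} proved
\eqref{eq:rigidity}. Cheng treated the logarithmic Sobolev inequality in
\cite{ChengLS}. In \cite{ChengGN} he considered the Del Pino--Dolbeault
family
\begin{equation}\label{eq:DD}
 p=2,\qquad \{q,r\}=\{2\alpha,\alpha+1\},\qquad
 \alpha\in(0,1)\cup\bigl(1,\tfrac n{n-2}\bigr],\qquad n\ge3.
\end{equation}
He proved rigidity for $\alpha$ in an explicit interval around $1$, of length
$O(1/n)$, and disproved it for $\alpha=n/(n-2)$. He left open whether his
range is sharp. All these proofs use explicit Euclidean extremals, which are
not available for general exponents. For $p=q=2$, Mukherjee and Sarkar
\cite[Theorem C]{MS} showed that the Euclidean constant forces $S\le0$.

Our main theorem decides \eqref{eq:rigidity} for all exponents
\eqref{eq:exponents} with $n\ge3$. Put
\[
 \gamma=\frac{n+4-p}{p},\qquad q_*=\frac{n+4}{\gamma}=\frac{p(n+4)}{n+4-p}.
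\]
We say that \emph{condition} (R) is satisfied if at least one of the
following holds:
\begin{enumerate}
\item[(a)] $r<p^*$ and $q\le q_*$;
\item[(b)] $p<2$ and $n\ge5p-4$;
\item[(c)] $p=2$, $n\ge7$ and $r<2^*$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:exponents}. If \textup{(R)} is satisfied, then rigidity
holds. If $n\ge3$ and \textup{(R)} is not satisfied, then rigidity fails:
there is $(V,g)$ with $\CG(V,g)\ge C_0$, $S\equiv0$, and $\Rm_g\ne0$ at every
point.
\end{theorem}

The Nash inequality falls under (a), as does every subcritical inequality
with $q\le p$. When $n\ge7$, the $L^2$ Sobolev inequality is the only member
of the family that is not rigid. Specializing to \eqref{eq:DD} answers
Cheng's question for the statement \eqref{eq:rigidity}.

\begin{corollary}
In the family \eqref{eq:DD}, rigidity holds if and only if
$\alpha\le\frac{n+6}{n+2}$ when $3\le n\le5$, and if and only if
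$\alpha<\frac n{n-2}$ when $n\ge6$.
\end{corollary}

The first half of Theorem~\ref{thm:main} comes from a pointwise statement
that has no curvature hypothesis.

\begin{theorem}\label{thm:pointwise}
Assume \eqref{eq:exponents}, \textup{(R)} and $\CG(V,g)\ge C_0$. Then
$S\le0$ on $V$, and there is $C=C(n,p,q,r)>0$ such that
\begin{equation}\label{eq:pointwise}
 |\Rm|^2\le-C\,\Delta S\qquad\text{at every zero of $S$ in $V$.}
\end{equation}
In particular, at almost every point of $V$, either $S<0$ or $\Rm=0$.
\end{theorem}

\begin{remark}
We make no claim for $p>2$, nor about the necessity of (R) when $n=2$. The
number $5p-4$ is familiar from curvature expansions with the Aubin--Talenti
functions; see \cite{DH}. The failure of rigidity in low dimensions is of the
kind found by Brezis and Nirenberg \cite{BN}: cutting off a slowly decaying
extremal costs more than the perturbation can gain.
\end{remark}

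\subsection{Strategy of the proof}

Radial test functions give $|\Ric|^2$ a coefficient of the wrong sign when
$n\ge4$. Refining \cite{ChengLS,ChengGN}, Cheng and Lu corrected the Nash
extremal by a radial multiple of the spherical harmonic $\Ric(\omega,\omega)$,
and they found the best multiple in terms of Bessel functions. We take this
harmonic from them, but apply it to the level sets, as in the construction of
small spheres of almost constant mean curvature \cite{Ye,Nar}. We then
transplant the extremal $U$ to these level sets, in the manner of P\'olya and
Szeg\H o, keeping all volumes fixed. The Lebesgue norms do not change, and the
expansion depends on $U$ only through the moments
\[
 m_k=\int_0^\infty|U'|^ps^{n-1+k}\,ds,\qquad k=0,2,4.
\]
For $n\le5$ the Ricci coefficient can be given the right sign whatever these
are. For $n\ge6$ this can be done provided that
\begin{equation}\label{eq:moment}
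 (n+2)(n-6)\,m_0m_4<(n^2-16)\,m_2^2 .
\end{equation}
This is a reverse Cauchy--Schwarz inequality, and for $n\ge7$ the extremal of
the $L^2$ Sobolev inequality turns it into an equality. The main step is to
prove \eqref{eq:moment} under (R). We do so from the Euler--Lagrange equation,
without knowing $U$.

When (R) fails, we must prove a sharp inequality on a curved space. For
$n<5p-4$ we combine symmetrization with a radial deformation. In the
borderline case $(n,p)=(6,2)$ we use conformal invariance and a stability
argument of Bianchi--Egnell type \cite{BE}.

\subsection{Organization of this paper}

Section~\ref{sec:prelim} lists the properties of the extremals that we need.
The expansions are computed in Section~\ref{sec:expansion}, and the sign of
the Ricci coefficient is settled in Section~\ref{sec:ricci}. Rigidity is
proved in Section~\ref{sec:rigidity}, and the counterexamples are given in
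Section~\ref{sec:sharp}. The lemmas of Section~\ref{sec:prelim} are proved in
the appendix.

\section{Preliminaries: the Euclidean extremal functions}\label{sec:prelim}

\subsection{The extremals and their equation}

We identify a radial function on $\R^n$ with a function of $s=|x|$. By
truncation, $Q(v)\ge C_0$ for all nonzero $v\in L^q\cap L^r$ with
$\nabla v\in L^p$.

Let $r<p^*$. Since $1+\frac p\theta(\frac{1-\theta}q-\frac1r)=\frac pn$, there
is a unique $X>0$ with
\[
 C_0=\theta X\,\bigl((1-\theta)X\bigr)^{p(1-\theta)/(\theta q)}X^{-p/(\theta r)}.
\]
Call $v$ \emph{normalized} if $\int|v|^r=X$ and $\int|v|^q=(1-\theta)X$. Any
$v\ne0$ can be normalized by a change $v\mapsto c\,v(\varepsilon\,\cdot)$,
which preserves $Q$. A normalized extremal has $\int|\nabla v|^p=\theta X$. A
\emph{profile} is a normalized, nonnegative, radial and nonincreasing extremal
$U$. We do not need its uniqueness. Write $\{U>0\}=B_R$, where $R\le\infty$,
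and
\[
 f(u)=u^{r-1}-u^{q-1},\qquad \Phi=s^{n-1}|U'|^{p-1}.
\]

\begin{lemma}\label{lem:profile}
Let $r<p^*$. Every normalized minimizing sequence of nonnegative radial
nonincreasing functions has a subsequence that converges to a profile in
$L^r$, with gradients converging weakly in $L^p$. Every profile is continuous,
has $U(0)>1$, and is smooth on $(0,R)$, where
\begin{equation}\label{eq:ode}
 U'<0,\qquad \Phi(s)=\int_0^sf(U)\,t^{n-1}dt,
\end{equation}
and
\begin{equation}\label{eq:poho}
 P:=s^n\Bigl(\frac{|U'|^p}{p'}+\frac{Uf(U)}{p^*}\Bigr)-\frac n{p^*}U\Phi>0 .
\end{equation}
If $R<\infty$, then $U'(s)\to0$ as $s\uparrow R$.
\end{lemma}

When $r=p^*$, the profile is by definition the Aubin--Talenti extremal
$U=(1+s^{p'})^{1-n/p}$ \cite{Tal}, and $R=\infty$. In all cases we set
$w=|U'|^ps^{n-1}$, so that $m_k=\int_0^\infty s^kw\,ds$.

\subsection{Some properties for later use}

Note that
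\begin{equation}\label{eq:threshold}
 n-(5p-4),\qquad \gamma-4,\qquad \frac{n-p}{p-1}-\gamma
 \qquad\text{have the same sign.}
\end{equation}
H\"older's inequality applied to $U(s)=\int_s^\infty|U'|$ gives
\begin{equation}\label{eq:holder}
 (s^\gamma U(s))^p\le C\int_s^\infty t^4w\,dt .
\end{equation}
Fix a smooth $\chi$ with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on
$[2,\infty)$. Let $U_L=\chi(s/L)U$, and define $w_L$ and $m_{k,L}$ from $U_L$
as $w$ and $m_k$ were defined from $U$.

\begin{lemma}\label{lem:fast}
Assume \textup{(R)}. Then $m_2<\infty$, and $m_4<\infty$ if $n\ge6$. As
$L\to\infty$, we have $m_{k,L}\to m_k\in(0,\infty]$ for $k=0,2,4$, and the
difference $Q(U_L)-C_0$ is both $O(L^{-4})$ and $o(L^{-4}m_{4,L})$.
\end{lemma}

The next two lemmas are used only for the counterexamples.

\begin{lemma}\label{lem:slow}
Let $3\le n\le5p-4$ and $q_*<q<r<p^*$. Then every profile has $R=\infty$,
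$\limsup_{s\to\infty}s^\gamma U(s)>0$ and $m_4=\infty$.
\end{lemma}

\begin{lemma}\label{lem:nondeg}
Let $n=6$, $p=2$ and $5/2<q<r<3$. Then every profile satisfies
$U\le C(1+s)^{-4}$, and $|U'|\ge cs^{-5}$ for large $s$, with $c>0$. Moreover,
\[
 \mathcal Q(\xi):=\int_{\R^6}\bigl(|\nabla\xi|^2-f'(U)\xi^2\bigr)\,dx>0
\]
for every nonzero even $\xi\in\dot H^1(\R^6)$ with
$\int U^{q-1}\xi=\int U^{r-1}\xi=0$.
\end{lemma}

\section{Expansion formulas for the Gagliardo--Nirenberg quotient}
\label{sec:expansion}

\subsection{A transplantation that preserves volumes}

Fix $o\in V$. Curvatures are evaluated at $o$, and $W$ is the Weyl tensor. In
geodesic polar coordinates $(\rho,\omega)$ about $o$,
\[
 g=d\rho^2+\rho^2h_\rho,\qquad h_\rho=g_{\mathbb S^{n-1}}+O(\rho^2),\qquad
 d\mu_g=J(\rho\omega)\rho^{n-1}d\rho\,d\omega .
\]
Let $\av{\cdot}$ be the mean over $\omega\in\mathbb S^{n-1}$, and let
$Z(\omega)=\Ric(\omega,\omega)$. The classical volume expansion \cite{Gray}
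states that
\begin{equation}\label{eq:J}
\begin{gathered}
 J=1-\tfrac16\rho^2Z+O(\rho^3),\qquad
 \av J=1-\frac{S}{6n}\rho^2+\nu\rho^4+O(\rho^5),\\
 \nu=\frac{5S^2+8|\Ric|^2-3|\Rm|^2-18\Delta S}{360\,n(n+2)} .
\end{gathered}
\end{equation}

Fix $a\in\R$. For small $s$ and $\beta$ put
\[
 \eta(s)=as^2+\beta,\qquad \psi=\eta(s)Z(\omega)+\zeta(s,\beta),\qquad
 \rho(s,\omega)=s(1+\psi).
\]
Here $\zeta$ is the smooth function with $\zeta(0,0)=0$ that the implicit
function theorem defines by
\begin{equation}\label{eq:volume}
 \Bigl\langle\int_0^{1+\psi}J(st\omega)\,t^{n-1}dt\Bigr\rangle=\frac1n .
\end{equation}
Thus the graph of $\rho(s,\cdot)$ encloses the same volume as the Euclidean
ball $B_s$. Since $\partial_s\rho$ is close to $1$, these graphs are the level
sets of a Lipschitz function near $o$, which we also call $s$. Finally, put
\[
 D_p[\eta]=\frac{p-1}2\bigl((s\eta)'\bigr)^2+\frac{n+1}2\eta^2-\frac13s^2\eta
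 +c_ns^4,\qquad c_n=\frac{2n-7}{36(n-2)(n+4)} .
\]

\begin{proposition}\label{prop:transplant}
Let $v$ be a radial Lipschitz function on $\R^n$ supported in a small ball,
and let $u=v(s)$ on $M$. Then $\|u\|_m=\|v\|_m$ for all $m>0$, and
\[
 \int_M|\nabla u|^p\,d\mu_g=\int_{\R^n}|\nabla v|^p\,e(|x|)\,dx,
\]
where $e$ does not depend on $v$ and has the following expansions.
\begin{enumerate}
\item[(i)] If $a=\beta=0$, then $e(s)=1-\frac{pS}{2n(n+2)}s^2+O(s^3)$.
\item[(ii)] If $n\ge3$ and $S(o)=0$, then, with $\tau=(s^2+|\beta|)^{1/2}$,
\[
 e(s)=1+\frac p{n(n+2)}\Bigl(2D_p[\eta]\,|\Ric|^2
 -\frac{|W|^2+6\Delta S}{24(n+4)}\,s^4\Bigr)+O(\tau^5).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=J(\rho\omega)(1+\psi)^{n-1}$ and $B=\partial_s\rho$. Then
$d\mu_g=ABs^{n-1}ds\,d\omega$. Multiplying \eqref{eq:volume} by $s^n$ and
differentiating gives $\av{AB}=1$, so the norms agree. Also
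$|\nabla s|^2=B^{-2}(1+\rho^{-2}|d_\omega\rho|_{h_\rho}^2)$, and hence
\begin{equation}\label{eq:e}
 e=\bigl\langle AB^{1-p}\bigl(1+\rho^{-2}|d_\omega\rho|^2_{h_\rho}\bigr)^{p/2}
 \bigr\rangle .
\end{equation}

In case (i), $\rho$ does not depend on $\omega$, so $e=\av A^p$. By
\eqref{eq:J} and \eqref{eq:volume}, $\zeta=\frac{S}{6n(n+2)}s^2+O(s^3)$. The
claim follows from $\av A=1+(n-1)\zeta-\frac S{6n}s^2+O(s^3)$.

In case (ii), $Z$ is a spherical harmonic of degree two, so
\[
 \av Z=0,\qquad \Lambda:=\av{Z^2}=\frac{2|\Ric|^2}{n(n+2)},\qquad
 \av{|\nabla Z|^2}=2n\Lambda .
\]
We expand \eqref{eq:volume}, splitting the integral at $t=1$. This gives first
$\zeta=O(\tau^4)$, and then
\[
 \zeta=\Bigl(-\frac{n-1}2\eta^2+\frac16s^2\eta\Bigr)\Lambda
 -\frac{\nu s^4}{n+4}+O(\tau^5).
\]
Consequently,
\begin{align*}
 \av A&=1+(n-1)\zeta+\Bigl(\frac{(n-1)(n-2)}2\eta^2-\frac{n+1}6s^2\eta\Bigr)
 \Lambda+\nu s^4+O(\tau^5)\\
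 &=1-\Bigl(\frac{n-1}2\eta^2+\frac13s^2\eta\Bigr)\Lambda
 +\frac{5\nu s^4}{n+4}+O(\tau^5).
\end{align*}
Since $\zeta$ is smooth, Taylor's formula gives $s\partial_s\zeta=O(\tau^4)$.
Thus $B=1+(s\eta)'Z+O(\tau^4)$, and
\[
 B^{1-p}=p-(p-1)B+\tfrac12p(p-1)\bigl((s\eta)'\bigr)^2Z^2+O(\tau^6).
\]
The last factor in \eqref{eq:e} equals $1+\frac p2\eta^2|\nabla Z|^2+O(\tau^6)$.
Using $\av{AB}=1$ once more, we get
\[
 \frac{e-1}p=\av A-1+\Bigl(\frac{p-1}2\bigl((s\eta)'\bigr)^2+n\eta^2\Bigr)
 \Lambda+O(\tau^5).
\]
Finally, $|\Rm|^2=|W|^2+\frac4{n-2}|\Ric|^2$ at $o$, so that
\[
 \frac{5\nu}{n+4}=c_n\Lambda-\frac{|W|^2+6\Delta S}{24\,n(n+2)(n+4)} .
\]
Substitution yields (ii).
\end{proof}

\subsection{The resulting curvature inequality}

Assume (R) and fix a profile. For $a,b\in\R$ define the \emph{Ricci
coefficient}
\[
 \mathcal G(a,b)=-\lim_{L\to\infty}\frac1{m_{4,L}}
 \int_0^\infty D_p[as^2+b]\,w_L\,ds .
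\]
The limit exists by Lemma~\ref{lem:fast}, because $D_p[as^2+b]$ is a
combination of $1$, $s^2$ and $s^4$.

\begin{proposition}\label{prop:curvature}
Assume \textup{(R)} and $\CG(V,g)\ge C_0$. Then $S\le0$ on $V$. If $n\ge3$
and $S(o)=0$, then for all $a,b\in\R$ we have, at $o$,
\begin{equation}\label{eq:curvature}
 |W|^2+48(n+4)\,\mathcal G(a,b)\,|\Ric|^2\le-6\Delta S .
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\delta>0$ and let $\varepsilon=\delta/(2L)$. We transplant
$v=U_L(\cdot/\varepsilon)$, which is supported in $\overline{B_\delta}$. By
Proposition~\ref{prop:transplant},
\begin{equation}\label{eq:test}
 1\le\frac{Q^g(u)}{C_0}
 =\frac{Q(U_L)}{C_0}\cdot\frac1{m_{0,L}}\int_0^{2L}e(\varepsilon s)\,w_L\,ds .
\end{equation}
If $S(o)>0$, take $a=\beta=0$. Then $e(s)\le1-cs^2$ on $[0,\delta]$ with
$c>0$. The right side of \eqref{eq:test} is at most
$(1+CL^{-4})(1-c'\delta^2L^{-2})$ with $c'>0$, which is less than $1$ for
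large $L$. Hence $S\le0$.

If $S(o)=0$, take $\beta=b\varepsilon^2$. Then
$D_p[\eta](\varepsilon s)=\varepsilon^4D_p[as^2+b](s)$. For $s\le2L$ and
$L\ge1$, the remainder in (ii) is at most $C\delta\varepsilon^4(1+s^4)$, with
$C$ independent of $\delta$ and $L$. For fixed $\delta$, Lemma~\ref{lem:fast}
gives $Q(U_L)-C_0=o(\varepsilon^4m_{4,L})$. Subtract $1$ in \eqref{eq:test},
divide by $\varepsilon^4m_{4,L}$ and let $L\to\infty$. We obtain
\[
 0\le-2\,\mathcal G(a,b)|\Ric|^2-\frac{|W|^2+6\Delta S}{24(n+4)}+C\delta .
\]
Now let $\delta\to0$.
\end{proof}

\section{Optimization of the Ricci coefficient}\label{sec:ricci}

\subsection{Reduction to a moment inequality}

We look for $a,b$ with $\mathcal G(a,b)>0$. Since $p\le2$, we have
$D_p\le D_2$, and
\[
 D_2[as^2+b]=\Bigl(\frac{n+10}2a^2-\frac a3+c_n\Bigr)s^4
 +\Bigl((n+4)a-\frac13\Bigr)bs^2+\frac{n+2}2b^2 .
\]
We use two choices of $(a,b)$. Direct substitution gives
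\begin{align}
 D_2\Bigl[\frac{s^2}{3(n+10)}\Bigr]
 &=\frac{n-6}{4(n-2)(n+4)(n+10)}\,s^4,\label{eq:low}\\
 D_2\Bigl[\frac{s^2+3\lambda}{12(n-2)}\Bigr]
 &=\frac1{32(n-2)^2}\Bigl(\frac{(n-4)(n-6)}{n+4}s^4-2(n-4)\lambda s^2
 +(n+2)\lambda^2\Bigr).\label{eq:high}
\end{align}
The first is negative for $3\le n\le5$. For $n\ge6$ we take
\begin{equation}\label{eq:lambda}
 \lambda=\frac{(n-4)m_2}{(n+2)m_0}>0 .
\end{equation}
The integral of \eqref{eq:high} against $w$ is then
\begin{equation}\label{eq:value}
 \frac{n-4}{32(n-2)^2}\Bigl(\frac{n-6}{n+4}m_4-\lambda m_2\Bigr),
\end{equation}
and this is negative exactly when \eqref{eq:moment} holds.

\subsection{Comparison with the Aubin--Talenti functions}

A dot denotes $s\,d/ds$. Define $z$ on $(0,R)$ by
\begin{equation}\label{eq:z}
 \dot w/w=n-1+p'(1-z).
\end{equation}

\begin{lemma}\label{lem:riccati}
At every point where $0<z<n$, we have $\dot z\ge\frac{p'}nz(n-z)$. The
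inequality is strict if $r<p^*$.
\end{lemma}

\begin{proof}
If $r=p^*$, then $z=ns^{p'}/(1+s^{p'})$ and equality holds. Let $r<p^*$. By
\eqref{eq:ode}, $z=n-s^nf(U)/\Phi$. Hence $z\to0$ as $s\to0$, and $\{z<n\}$ is
the interval $(0,s_*)$ on which $U>1$. On this interval put
\[
 y=\frac{s|U'|}U,\qquad
 \kappa=\frac{Uf'(U)}{f(U)}=r-1+\frac{r-q}{U^{r-q}-1}.
\]
Then $\dot\kappa>0$, since $U$ decreases. Equation \eqref{eq:ode} gives
\[
 \dot y=y\Bigl(y+p'-\frac z{p-1}\Bigr),\qquad \dot z=(n-z)(\kappa y-z).
\]
Let $\ell=1+p'/n$ and $G=\kappa y-\ell z$. Then $\dot z=(n-z)(G+p'z/n)$, so we
must show that $G>0$ wherever $z>0$. Differentiating $G$ and substituting
$\kappa y=G+\ell z$, we find
\[
 \dot G=KG+\dot\kappa y+\ell z\Bigl(y-\frac{p'}{p^*}z\Bigr),\qquad
 K=y+p'-\frac z{p-1}-\ell(n-z).
\]
The factor $y-p'z/p^*$ equals $p'P/(U\Phi)$, which is positive by
\eqref{eq:poho}. Therefore
\begin{equation}\label{eq:G}
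 \dot G>KG\qquad\text{wherever }z\ge0 .
\end{equation}

Let $s_0\in(0,s_*)$ with $z(s_0)>0$, and let $(s_1,s_0]$ be the largest
interval of this form on which $z>0$. If $s_1>0$, then $z(s_1)=0$ and
$nG(s_1)=\dot z(s_1)\ge0$, so \eqref{eq:G} gives $G(s_0)>0$.

Suppose that $s_1=0$ and $G(s_0)\le0$. By \eqref{eq:G}, $G<0$ on $(0,s_0)$. As
$s\to0$ we have $K\to-n$, so $\dot G>0$ near $0$. But $G\to0$ as $s\to0$, and
hence $G>0$ near $0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:moment}
If \textup{(R)} is satisfied and $n\ge6$, then \eqref{eq:moment} holds.
\end{lemma}

\begin{proof}
Let $j=p'/2\ge1$ and $\Theta=1+j(z-1)$. Then
\[
 \Theta=jz-(j-1),\qquad n-\Theta=j(n-z)-(j-1)(n-1).
\]
Thus $0<\Theta<n$ implies $0<z<n$. At such a point,
Lemma~\ref{lem:riccati} gives
\[
 \dot\Theta\ge\frac2n\,jz\cdot j(n-z)\ge\frac2n\Theta(n-\Theta).
\]
Under (R) we have $r<p^*$ or $j>1$, so one of these inequalities is strict.

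Take $\lambda$ from \eqref{eq:lambda}. The function
$\Theta_\lambda=ns^2/(s^2+\lambda)$ has values in $(0,n)$ and satisfies
$\dot\Theta_\lambda=\frac2n\Theta_\lambda(n-\Theta_\lambda)$. Hence
$\Theta_\lambda-\Theta$ has negative derivative at each of its zeros. It
follows that
\[
 h=(s^2+\lambda)(\Theta_\lambda-\Theta)=s^2(n-\Theta)-\lambda\Theta
\]
has at most one zero in $(0,R)$, at which it passes from positive to negative.

By \eqref{eq:z}, $(s^{k+1}w)'=(n+2+k-2\Theta)s^kw$. We integrate this for
$k=0,2,4$. The boundary term at $R$ vanishes by Lemma~\ref{lem:profile} if
$R<\infty$. If $R=\infty$, it vanishes along a sequence, because $m_4<\infty$.
Since $h$ has a fixed sign near $R$, we obtain convergent integrals
\[
 2\int_0^Rhw\,ds=(n-4)m_2-\lambda(n+2)m_0=0,\qquad
 2\int_0^Rs^2hw\,ds=(n-6)m_4-\lambda(n+4)m_2 .
\]
By the first identity, $h$ does vanish at some $s_0$. Therefore
\[
 (n-6)m_4-\lambda(n+4)m_2=2\int_0^R(s^2-s_0^2)\,hw\,ds<0,
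\]
which is \eqref{eq:moment}.
\end{proof}

\subsection{Positivity of the coefficient}

\begin{theorem}\label{thm:positive}
If $n\ge3$ and \textup{(R)} is satisfied, then $\mathcal G(a,b)>0$ for some
$a,b\in\R$.
\end{theorem}

\begin{proof}
Recall that $D_p\le D_2$. For $n\le5$ use \eqref{eq:low}; this applies whether
or not $m_4$ is finite. For $n\ge6$ we have $m_4<\infty$, and \eqref{eq:value}
is negative by Lemma~\ref{lem:moment}.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Proposition~\ref{prop:curvature} gives $S\le0$. A zero $o$ of $S$ is therefore
a maximum point, so $\nabla S(o)=0$ and $\Delta S(o)\le0$. If $n=2$, then
$\Rm(o)=0$ and \eqref{eq:pointwise} holds. If $n\ge3$, insert the pair $(a,b)$
of Theorem~\ref{thm:positive} into \eqref{eq:curvature}. Since
$|\Rm|^2=|W|^2+\frac4{n-2}|\Ric|^2$ at $o$, this gives \eqref{eq:pointwise}.
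The last assertion follows because $\nabla^2S=0$ almost everywhere on
$\{\nabla S=0\}$.
\end{proof}

\begin{proof}[Proof of the first half of Theorem~\ref{thm:main}]
From $S\le0$ and $\int_VS\,d\mu_g\ge0$ we get $S\equiv0$ on $V$. Then
\eqref{eq:pointwise} gives $\Rm\equiv0$.
\end{proof}

\section{Sharpness of the range}\label{sec:sharp}

Let $n\ge3$. If (R) fails, then we are in one of the following cases:
\begin{enumerate}
\item[(I)] $p=2$ and $r=2^*$;
\item[(II)] $n<5p-4$, and $r=p^*$ or $q>q_*$;
\item[(III)] $n=6$, $p=2$ and $5/2<q<r<3$.
\end{enumerate}

\subsection{Below the critical dimension}

\begin{proposition}\label{prop:II}
In case \textup{(II)}, let $(M^n,g)$ be any closed manifold with $S\equiv0$.
Then $\CG(V,g)\ge C_0$ for every open set $V$ of sufficiently small volume.
\end{proposition}

\begin{proof}
\emph{Step 1: symmetrization.}
We use Nardulli's description of small isoperimetric regions in a closed
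manifold \cite[Theorems 1, 2 and \S3.2 of the arXiv version]{Nar}. For small
$s$, such a region of volume $|B_s|$ is bounded by a graph
$\rho=s(1+\psi(\omega))$ in polar coordinates about some point, and
$\|\psi\|_{\infty}\le Cs^2$. (The graph is obtained by the implicit function
theorem from the geodesic sphere, which solves the defining equations up to
$O(s^2)$.) As $S=0$, the volume constraint and \eqref{eq:J} give
$\av\psi=O(s^4)$. The area of the graph is thus at least
\[
 |\partial B_s|\,\av{J(1+\psi)^{n-1}}\ge|\partial B_s|\,(1-Ks^4)
\]
for a constant $K>0$. The same lower bound then holds for the perimeter of
every set of volume $|B_s|$.

Suppose that the proposition is false. Then, along a sequence $\delta\to0$,
there are Lipschitz functions $u\ge0$ with $Q^g(u)<C_0$ whose supports have
volume at most $|B_\delta|$. Let $v$ be the radial nonincreasing function on
$\R^n$ equimeasurable with $u$. The coarea proof of the P\'olya--Szeg\H o
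inequality, with the above perimeter bound, gives
$\int_M|\nabla u|^p\ge\int(1-K|x|^4)^p|\nabla v|^p$. Set
\[
 \mu_0=\frac{\int|x|^4|\nabla v|^p}{\int|\nabla v|^p},\qquad
 \mu_m=\frac{\int|x|^4v^m}{\int v^m}\quad(m=q,r).
\]
These numbers lie in $(0,\delta^4]$, and
\begin{equation}\label{eq:violate}
 (1-pK\mu_0)\,Q(v)<C_0 .
\end{equation}

\emph{Step 2: a radial deformation.}
By \eqref{eq:threshold}, $\gamma<4$. Choose $c>0$ and $d\ge0$ with
\[
 p(4-\gamma)(c-d/\gamma)=pK+2 .
\]
If $r=p^*$ we take $d=0$. If $r<p^*$ we require $qd>(n+4)c$, which is possible
because $q>(n+4)/\gamma$. Define a radial function $\tilde v$ by
\[
 \tilde v(s+cs^5)=(1-ds^4)\,v(s).
\]
A change of variables gives, as $\delta\to0$,
\begin{equation}\label{eq:norms}
 \frac{\int\tilde v^m}{\int v^m}=1+\bigl((n+4)c-md+o(1)\bigr)\mu_m
 \qquad(m=q,r).
\end{equation}
Since $5p-4-n=p(4-\gamma)$, it also gives
\[
 \int_0^\infty|\tilde v'|^ps^{n-1}ds
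 =\int_0^\delta\bigl((1-ds^4)|v'|+4ds^3v\bigr)^p
 \bigl(1-p(4-\gamma)cs^4+O(s^8)\bigr)s^{n-1}ds .
\]
We apply $(t_1+t_2)^p\le t_1^p+pt_1^{p-1}t_2+t_2^p$, valid for $t_1,t_2\ge0$
and $1<p\le2$. With $I=\int|v'|^ps^{n+3}ds$, the inequalities of Hardy and
H\"older give
\[
 \int v^ps^{n+3-p}ds\le\gamma^{-p}I,\qquad
 \int|v'|^{p-1}v\,s^{n+2}ds\le\gamma^{-1}I .
\]
The term $t_2^p$ therefore contributes $O(\delta^{4p-4}I)$, and
\begin{equation}\label{eq:energy}
\begin{aligned}
 \frac{\int|\nabla\tilde v|^p}{\int|\nabla v|^p}
 &\le1+\Bigl(-p(4-\gamma)c-pd+\frac{4pd}\gamma+o(1)\Bigr)\mu_0\\
 &=1-\bigl(pK+2+o(1)\bigr)\mu_0 .
\end{aligned}
\end{equation}

\emph{Step 3: conclusion.}
If $r=p^*$, then \eqref{eq:violate}--\eqref{eq:energy} give
$Q(\tilde v)<C_0$, which is impossible. Let $r<p^*$. We take logarithms in
$(1-pK\mu_0)Q(v)<Q(\tilde v)$ and use \eqref{eq:norms}, \eqref{eq:energy} and
$qd>(n+4)c$. This yields
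\begin{equation}\label{eq:mu}
 \mu_0+\mu_q\le C\mu_r
\end{equation}
with $C$ independent of $\delta$. Inequality \eqref{eq:mu} is unchanged when
$v$ is dilated or multiplied by a constant, so we may now assume that $v$ is
normalized. Then $v\le C|x|^{-n/q}$ by monotonicity. Since $r>q$, it follows
that $\mu_r\le C_\varepsilon+\varepsilon\mu_q$ for every $\varepsilon>0$. By
\eqref{eq:mu}, $\mu_0$ stays bounded.

By \eqref{eq:violate}, the functions $v$ form a minimizing sequence.
Lemma~\ref{lem:profile} and lower semicontinuity now produce a profile with
$m_4<\infty$. This contradicts Lemma~\ref{lem:slow}.
\end{proof}

\subsection{Dimension six}

\begin{proposition}\label{prop:III}
In case \textup{(III)}, every sufficiently small ball $V$ in
$\mathbb S^3\times\mathbb H^3$ satisfies $\CG(V,g)\ge C_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: conformal coordinates.}
For $x=(x',x'')\in\R^3\times\R^3$ with $|x|<1$, let
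\[
 \phi=\bigl((1-|x|^2)^2+4|x'|^2\bigr)^{-1}=1-2(|x'|^2-|x''|^2)+O(|x|^4).
\]
The map $x\mapsto\phi^{1/2}(1-|x|^2,2x';1+|x|^2,2x'')$ into the product of the
sphere and the hyperboloid is $O(3)\times O(3)$-equivariant and pulls the
metric back to $4\phi\,dx^2$. After rescaling, $g=\phi\,dx^2$. Since $S=0$,
the function $\phi$ is harmonic. Thus $v=\phi u$ satisfies
\begin{equation}\label{eq:conformal}
 \int|\nabla u|_g^2\,d\mu_g=\int|\nabla v|^2dx,\qquad
 \int|u|^md\mu_g=\int\phi^{3-m}|v|^mdx .
\end{equation}

Suppose that there are $u_k\ge0$ with $Q^g(u_k)<C_0$ whose supports shrink to
the origin. We apply Schwarz symmetrization in each factor in turn. This does
not increase the energy along that factor, by the P\'olya--Szeg\H o inequality.
Nor does it increase the energy along the other factor, since rearrangement is
a contraction in $L^2$. So we may assume that $u_k$ is
$O(3)\times O(3)$-invariant, hence even, and supported in $\{|x|<\delta_k\}$
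with $\delta_k\to0$.

Let $v_k(x)=c_k(\phi u_k)(\varepsilon_kx)$ be normalized. It is supported in
$B_{L_k}$, where $L_k=\delta_k/\varepsilon_k$, and $Q(v_k)\to C_0$ by
\eqref{eq:conformal}.

\emph{Step 2: compactness.}
Along a subsequence, $v_k\to v$ weakly in $\dot H^1\cap L^q$ and strongly in
$L^q_{\rm loc}$. By the symmetry, $\int_{B_1(x)}v_k^q\to0$ as $|x|\to\infty$,
uniformly in $k$. Hence $\sup_x\int_{B_1(x)}|v_k-v|^q\to0$. For a bounded
sequence in $\dot H^1\cap L^q$ this implies $v_k\to v$ in $L^r$
\cite[Lemma I.1]{Lions}. By lower semicontinuity, $v$ is a normalized
extremal, and the convergence is strong in $\dot H^1\cap L^q$.

The rearrangement of $v$ is a profile $U$ with the same energy, and $U'<0$.
By the equality case of the P\'olya--Szeg\H o inequality \cite{BZ}, $v$ is a
translate of $U$. Being even, $v=U$. Put
\[
 \xi_k=v_k-U,\qquad N_k^2=\int|\nabla\xi_k|^2+\int|\xi_k|^q\longrightarrow0 .
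\]
Since $\xi_k=-U$ outside $B_{L_k}$, we have $L_k\to\infty$, and
Lemma~\ref{lem:nondeg} gives $N_k\ge cL_k^{-2}$. In other words,
\begin{equation}\label{eq:tail}
 \varepsilon_k^2\le C\delta_k^2N_k .
\end{equation}

\emph{Step 3: stability.}
For $m\in\{q,r\}$ let $T_m=(v_k^m-U^m)/m-U^{m-1}\xi_k$. As $2<m<3$,
\[
 T_m\ge c|\xi_k|^m,\qquad
 \bigl|T_m-\tfrac{m-1}2U^{m-2}\xi_k^2\bigr|\le C|\xi_k|^m .
\]
Because $m>5/2$ and $U\le C(1+|x|)^{-4}$, we have
\begin{equation}\label{eq:integrable}
 U^{m-2}\in L^3,\qquad (1+|x|^2)U^{m-1}\in L^{3/2},\qquad |x|^4U^m\in L^1 .
\end{equation}
Recall that $\dot H^1(\R^6)\subset L^3$. Interpolation between $L^q$ and $L^3$
gives $\int|\xi_k|^r=o(N_k^2)$. The normalization gives
$-\int U^{m-1}\xi_k=\int T_m=O(N_k^2)$. Using $-\Delta U=f(U)$, we obtain
\[
 d_k:=\frac12\int\bigl(|\nabla v_k|^2-|\nabla U|^2\bigr)
 =\frac12\int|\nabla\xi_k|^2+\int T_q-\int T_r .
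\]

Pass to a subsequence on which $\xi_k/N_k\to\xi$ weakly in $\dot H^1$ and
almost everywhere. Then $\xi$ is even and orthogonal to $U^{q-1}$ and
$U^{r-1}$, and $N_k^{-2}\int T_r\to\frac{r-1}2\int U^{r-2}\xi^2$. If $\xi=0$,
then $\liminf d_k/N_k^2>0$ by the lower bound on $T_q$. If $\xi\ne0$, Fatou's
lemma and Lemma~\ref{lem:nondeg} give
$\liminf d_k/N_k^2\ge\frac12\mathcal Q(\xi)>0$. In both cases, for some $c>0$
and all large $k$,
\begin{equation}\label{eq:stable}
 Q(v_k)\ge C_0(1+cN_k^2).
\end{equation}

\emph{Step 4: the weights.}
On $B_{L_k}$, the function $\phi(\varepsilon_kx)^{3-m}-1$ is bounded by
$C\varepsilon_k^2|x|^2\le C\delta_k^2$, and its spherical means are
$O(\varepsilon_k^4|x|^4)$. Writing $v_k^m=U^m+mU^{m-1}\xi_k+mT_m$ and using
\eqref{eq:integrable} and \eqref{eq:tail}, we get
\[
 \Bigl|\int_{B_{L_k}}\bigl(\phi(\varepsilon_kx)^{3-m}-1\bigr)v_k^m\Bigr|
 \le C\bigl(\varepsilon_k^4+\varepsilon_k^2N_k+\delta_k^2N_k^2\bigr)
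 \le C\delta_k^2N_k^2 .
\]
By \eqref{eq:conformal} and \eqref{eq:stable},
$Q^g(u_k)\ge C_0(1+cN_k^2)(1-C\delta_k^2N_k^2)>C_0$ for large $k$. This
contradicts the choice of $u_k$.
\end{proof}

\begin{proof}[Proof of the second half of Theorem~\ref{thm:main}]
In case (I) we use Cheng's example \cite{ChengGN}. The Schwarzschild metric
$(1+|x|^{2-n})^{4/(n-2)}dx^2$ is scalar-flat and nowhere flat, and by
conformal invariance it satisfies the Euclidean $L^2$ Sobolev inequality.

In case (II), stretch the Hopf fibres of the unit sphere $\mathbb S^3$ by a
factor $t$. The resulting Berger metric has scalar curvature $8-2t^2$. Take
$t=2$, and let $M$ be the product with a flat torus of dimension $n-3$. This
manifold is closed, homogeneous, scalar-flat and not flat, and
Proposition~\ref{prop:II} applies.

Case (III) follows from Proposition~\ref{prop:III}.
\end{proof}

\appendix
\section{Proofs of the preliminary lemmas}

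\subsection{Existence and the Pohozaev function}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
A normalized minimizing sequence has gradients bounded in $L^p$, so it is
bounded in $L^{\tilde r}$ for some $\tilde r>r$. By monotonicity it is
dominated by $C\min(s^{-n/q},s^{-n/\tilde r})$, which lies in $L^r(\R^n)$.
Helly's theorem and dominated convergence give a limit $U$ in $L^r$. Lower
semicontinuity and $Q(U)\ge C_0$ show that $U$ is a profile.

A profile is continuous for $s>0$. By the normalization, variations supported
in $B_R$ give $-\Delta_pU=f(U)$ weakly in $B_R$. Since $r<p^*$, Serrin's local
estimate \cite{Serrin} shows that $U$ is bounded near $0$. Integration gives
the formula for $\Phi$ in \eqref{eq:ode}.

If $U(0)\le1$, this formula forces $\Phi=0$, so $U$ is constant on $[0,R)$,
which is impossible. Hence $\Phi$ is positive as long as $U\ge1$. Afterwards
it is strictly decreasing and nonnegative. So $\Phi$ is bounded and positive
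on $(0,R)$. There $U'<0$, and $U$ is smooth.

The remaining argument is standard in the study of radial ground states.
Differentiating $P$ with the help of \eqref{eq:ode} gives
\[
 P'=s^n|U'|\bigl((1-r/p^*)U^{r-1}-(1-q/p^*)U^{q-1}\bigr),\qquad P(0)=0 .
\]
Since $\int_0^Rs^n|U'|U^{m-1}ds=\frac nm\int_0^RU^ms^{n-1}ds$, the limit of
$P$ at $R$ is a multiple of
\[
 \Bigl(\frac1r-\frac1{p^*}\Bigr)X-\Bigl(\frac1q-\frac1{p^*}\Bigr)(1-\theta)X=0 .
\]
As $U$ is strictly decreasing, $P'$ has at most one zero, where it passes from
positive to negative. Hence $P>0$ on $(0,R)$. If $R<\infty$, then $U(R)=0$,
and $P\to0$ means that $U'\to0$ at $R$.
\end{proof}

\subsection{Behaviour at infinity}

\begin{proof}[Proof of Lemma~\ref{lem:fast}]
We may assume that $R=\infty$. We claim that, for large $s$,
\begin{equation}\label{eq:decay}
 U^r\le C|U'|^p,\qquad U\le Cs^{-\gamma},\qquad w\le Cs^{-5}.
\end{equation}
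If $r=p^*$, the first bound is read off from the formula for $U$. If $r<p^*$,
the function $|U'|^p/p'+U^r/r-U^q/q$ has derivative $-(n-1)|U'|^p/s$ and a
nonnegative limit at infinity. It is therefore nonnegative, and so
$|U'|^p\ge cU^q\ge cU^r$ for large $s$.

In case (a) this gives $|U'|\ge cU^{q_*/p}=cU^{1+1/\gamma}$, and hence
$U\le Cs^{-\gamma}$. Since $|U'|$ eventually decreases,
$|U'(s)|\le2U(s/2)/s$, and \eqref{eq:decay} follows. In all cases $\Phi$ is
bounded, so $|U'|\le Cs^{-(n-1)/(p-1)}$. By \eqref{eq:threshold}, this proves
\eqref{eq:decay} in cases (b) and (c). It also gives $m_4<\infty$ when
$n>5p-4$.

The only other possibility with $n\ge6$ is $n=6$, $p=2$, $q\le5/2$, $r<3$.
Here $\Phi>0$ implies $\int^\infty U^{q-1}s^5ds<\infty$. Since $U\le Cs^{-4}$,
\[
 \int^\infty U^2s^7ds\le C\int^\infty U^{3/2}s^5ds<\infty .
\]
The bound $|U'(s)|\le2U(s/2)/s$ then gives $m_4<\infty$.

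Now let $T(L)=\int_L^\infty w\,ds+L^{n-p}U(L)^p$. Both $\int_L^\infty w_L\,ds$
and $\int_L^\infty U^rs^{n-1}ds$ are $O(T(L))$, and $\|U_L\|_q\le\|U\|_q$.
By \eqref{eq:decay}, $T(L)=O(L^{-4})$. Hence $Q(U_L)-C_0=O(T(L))$. If
$m_4<\infty$, then $T(L)=o(L^{-4})$ by \eqref{eq:holder}. Finally,
$m_{k,L}=\int_0^Ls^kw\,ds+O(L^kT(L))$. These estimates give all the
assertions, whether $m_4$ is finite or not.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
Put $\sigma=(q-1)/(p-1)>1$. Whenever $\Phi\to0$ at $R$, \eqref{eq:ode} gives
\begin{equation}\label{eq:flux}
 \Phi(s)\le\int_s^RU^{q-1}t^{n-1}dt .
\end{equation}
If $R<\infty$, this yields $|U'|\le CU^\sigma$ near $R$, and then
$U\le CU^\sigma$. That is impossible, since $0<U\to0$. So $R=\infty$.

Suppose that $H(s)=\sup_{t\ge s}t^\gamma U(t)$ tends to $0$. By
\eqref{eq:threshold}, $\gamma\ge(n-p)/(p-1)$, so the limit of $\Phi$ at
infinity must be $0$. Also $\gamma\le4$, and hence
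$\gamma(q-1)>n+4-\gamma\ge n$. For $s\ge1$, \eqref{eq:flux} therefore gives
$\Phi\le CH^{q-1}s^{\gamma-4}$. Since $(p-1)(\gamma+1)=n+3-\gamma$, this reads
$|U'|\le CH^\sigma s^{-\gamma-1}$. Integrating, we get $H\le CH^\sigma$, which
contradicts $0<H\to0$. Finally, $m_4=\infty$ by \eqref{eq:holder}.
\end{proof}

\subsection{Nondegeneracy}

\begin{proof}[Proof of Lemma~\ref{lem:nondeg}]
The function $\Phi=s^5|U'|$ has a finite limit at infinity, which is positive
by Lemma~\ref{lem:slow}. This gives the bounds on $U$ and $U'$. Hence
\eqref{eq:integrable} holds, and $\mathcal Q$ is continuous on $\dot H^1$.

Let $\mathcal L=-\Delta-f'(U)$, and expand $\xi$ in spherical harmonics. Only
even degrees occur. The function $-U'$ is a positive solution of the radial
equation for $\mathcal L$ in degree one. By the ground state substitution, as
in \cite[Lemma 4.1]{CL}, $\mathcal Q$ is nonnegative in degree one, and
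therefore positive in all higher degrees. It remains to treat radial $\xi$,
for which we adapt the oscillation argument of \cite{CGNT}.

By concavity of the logarithm, $Q(v)\ge Q(U)$ implies that $U$ minimizes
$\frac12\int|\nabla v|^2+\frac1q\int|v|^q$ subject to $\int|v|^r=X$. Hence
$\mathcal Q\ge0$ on $Y=\{\xi:\int U^{r-1}\xi=0\}$, and
\begin{equation}\label{eq:null}
 \xi\in Y,\ \mathcal Q(\xi)=0\quad\Longrightarrow\quad
 \mathcal L\xi=cU^{r-1}\ \text{ for some }c\in\R .
\end{equation}
Suppose that $\xi\ne0$ is radial and orthogonal to $U^{q-1}$ and $U^{r-1}$,
and that $\mathcal Q(\xi)=0$. Since $\mathcal LU$ is a combination of
$U^{q-1}$ and $U^{r-1}$, pairing \eqref{eq:null} with $U$ gives $c=0$. So
$\mathcal L\xi=0$.

The function $\xi$ is orthogonal to $U^{q-1}$ and to $U^{q-1}(U^{r-q}-t)$ for
every $t$. It therefore changes sign at least twice, say at $s_1<s_2$. Some
nontrivial combination $\tilde\xi$ of $\xi1_{\{s<s_1\}}$ and
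$\xi1_{\{s_1<s<s_2\}}$ lies in $Y$, and $\mathcal Q(\tilde\xi)=0$. Apply
\eqref{eq:null} to $\tilde\xi$. Since $\tilde\xi=0$ for $s>s_2$, the constant
is zero. Uniqueness for the radial equation then gives $\tilde\xi\equiv0$, so
$\xi$ vanishes on an interval. Hence $\xi\equiv0$, a contradiction.
\end{proof}

\end{document}
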